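\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ot}{\otimes}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tl}{\triangleleft}
\newcommand{\tr}{\triangleright}

\begin{document}

\title[Rota-Baxter Lie bialgebras and block triangular representations]{Rota-Baxter Lie bialgebras, Manin triples and block triangular representations}
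\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bai, Guo, Liu and Ma that Rota-Baxter Lie bialgebras of any weight are equivalent to Manin triples, and to coadjoint matched pairs, of Rota-Baxter Lie algebras. Each of the three structures amounts to a single representation of $(\mathfrak g,P)$ on $\mathfrak g\oplus\mathfrak g^*$, and the compatibility conditions are obtained by multiplying $2\times2$ block matrices. The classical theorem on Lie bialgebras is not assumed and is recovered as a special case. The same matrices give the special L-dendriform bialgebra induced in weight zero and the criterion for the coboundary case.
\end{abstract}

\subjclass[2020]{17B38, 17B62, 17B10, 17D25}
\keywords{Rota-Baxter operator; Lie bialgebra; Manin triple; matched pair; special L-dendriform algebra}

\maketitle
\tableofcontents
\allowdisplaybreaks

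\section{Introduction}

This paper gives a short and self-contained proof of the equivalence, due to Bai, Guo, Liu and Ma~\cite{BGLM}, among Rota-Baxter Lie bialgebras, Manin triples and matched pairs. The method is then applied to the passage from these bialgebras to special L-dendriform bialgebras~\cite{BHC}.

\subsection{Rota-Baxter Lie algebras and their bialgebras}

\subsubsection{Rota-Baxter operators and Lie bialgebras}
A {\bf Rota-Baxter Lie algebra of weight $\lambda$} is a Lie algebra $\g$ with a linear operator $P$ satisfying
\[
[Px,Py]=P\big([Px,y]+[x,Py]+\lambda[x,y]\big),\quad\forall x,y\in\g.
\]
The associative form of this identity is due to Baxter~\cite{Bax}. For Lie algebras and $\lambda=0$, it is an operator version of the classical Yang-Baxter equation (CYBE)~\cite{STS}, and it makes $x\circ y=[Px,y]$ a pre-Lie product~\cite{GS}.

Drinfeld's Lie bialgebras~\cite{Dri} can be described either by Manin triples or by matched pairs~\cite{CP,Maj}. In~\cite{BGLM}, both descriptions are extended to the situation where $\g$ and $\g^*$ carry Rota-Baxter operators $P$ and $Q^*$. The case $Q=-P-\lambda\,\id$ was treated independently by Lang and Sheng~\cite{LS}.

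\subsubsection{The approach through matched pairs}
The proof in~\cite{BGLM} takes the classical equivalences as given and adds the operators by adapting a sequence of results on associative algebras from~\cite{BGM}. These concern dual representations (Lemma~2.11 there), Rota-Baxter operators on the algebra of a general matched pair (Theorem~3.4), the adjoint of a Rota-Baxter operator and its restrictions (Proposition~3.9 and Lemma~3.11), and the comparison of matched pairs with each of the other two structures (Theorems~3.5 and~3.12). Dual representations and matched pairs are also the intermediate steps in recent work on Rota-Baxter systems~\cite{ZLM}, equivariant Nijenhuis operators~\cite{HRS} and generic Manin triples~\cite{LBG}.

\subsection{One representation on the double}
Regard the cobracket $\delta(x)\in\g\ot\g$ as a map $\g^*\to\g$, and consider the following operators on $\g\oplus\g^*$:
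\begin{equation}\label{eq:matrices}
\pi(x)=\begin{pmatrix}\ad(x)&-\delta(x)\\0&\ad^*(x)\end{pmatrix},\qquad
S=\begin{pmatrix}P&0\\0&Q^*\end{pmatrix}.
\end{equation}
When they are substituted into the two axioms for a representation of $(\g,P)$, three blocks survive. Read on $\g$, these blocks are the bialgebra conditions. Applied to an element of $\g^*$, the same blocks are matched pair conditions. The Manin triple follows by antisymmetry, with no further calculation. Thus Theorem~\ref{thm:main} establishes the following diagram.
\[
\small
\xymatrix@R=1.6pc{
\txt{Manin triples of\\Rota-Baxter Lie algebras}\ar@{<=>}[r]&
\txt{$(\pi,S)$ is a\\representation of $(\g,P)$}\ar@{<=>}[r]\ar@{<=>}[d]&
\txt{matched pairs of\\Rota-Baxter Lie algebras}\\
&\txt{Rota-Baxter Lie bialgebras}&}
\]
Neither the classical equivalences nor the results of~\cite{BGM} listed above are used.

The ingredients that do not involve $P$ and $Q$ are well known. The description of $1$-cocycles as corners of block triangular representations is standard, and the triangular action of $\g$ on its double is familiar from Poisson-Lie theory~\cite{LW}. The antisymmetric $4$-linear form in Lemma~\ref{lem:double} is an elementary version of the big bracket argument of Lecomte and Roger~\cite{LR} and Kosmann-Schwarzbach~\cite{KS1}. For Nijenhuis operators, the torsion of a block diagonal operator on a double is decomposed in~\cite[\S4.5]{KS2}. Our contribution is to observe that the one representation~\eqref{eq:matrices} also contains both admissibility conditions of~\cite{BGLM}, including the one defined there through an action of $\g^*$, and to base the whole proof on it.

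\subsection{Layout of the paper}
Section~\ref{sec:main} contains the complete proof of the equivalence theorem. The other two sections, on which that proof does not depend, apply the matrices~\eqref{eq:matrices} to further results of~\cite{BGLM}. Section~\ref{sec:dend} treats special L-dendriform bialgebras together with their Manin triples and matched pairs. Section~\ref{sec:cob} treats the coboundary case.

\smallskip
\noindent{\bf Notations.}
As in~\cite{BGLM}, the base field has characteristic zero and vector spaces have finite dimension. The letters $x,y$ denote arbitrary elements of $\g$, and $a,b$ those of $\g^*$. The transpose of a linear map $F$ is $F^*$, and for a family of operators $\rho(x)$ we put $\rho^*(x)=-\rho(x)^*$. The flip of $\g\ot\g$ is $\tau$. We identify $x\ot y$ with the map $\g^*\to\g$, $a\mapsto\langle a,y\rangle x$, so that
\begin{equation}\label{eq:dict}
(F\ot G)t=F\,t\,G^*,\qquad \tau(t)=t^*,\qquad\forall t\in\g\ot\g,\ F,G\in\End(\g).
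\end{equation}

\section{Rota-Baxter Lie bialgebras and block triangular representations}\label{sec:main}

We first write out the three structures to be compared. We then compute the Jacobi and Rota-Baxter identities on $\g\oplus\g^*$ in block form and deduce the equivalence.

\subsection{Manin triples, matched pairs and bialgebras}

\begin{defi}\cite{BGLM,JS}\label{def:rep}
A {\bf representation} of a Rota-Baxter Lie algebra $(\g,P)$ of weight $\lambda$ consists of a vector space $V$, a linear map $\rho:\g\to\End(V)$ and an operator $\alpha\in\End(V)$ with
\[
[\rho(x),\rho(y)]-\rho([x,y])=0,\qquad
\rho(Px)\alpha-\alpha\rho(Px)-\alpha\rho(x)(\alpha+\lambda)=0.
\]
\end{defi}

In Sections~\ref{sec:main} and~\ref{sec:dend}, we fix Rota-Baxter Lie algebras $(\g,P)$ and $(\g^*,Q^*)$ of weight $\lambda$. Define $\delta:\g\to\g\ot\g$ by $\langle a\ot b,\delta(x)\rangle=\langle[a,b],x\rangle$. The two coadjoint representations are written as $x\cdot a$ and $a\cdot x$, that is,
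\[
\langle x\cdot a,y\rangle=\langle a,[y,x]\rangle,\qquad
\langle b,a\cdot x\rangle=\langle[b,a],x\rangle.
\]
In terms of operators on $\g^*$, this reads
\begin{equation}\label{eq:dots}
\ad^*(x)a=x\cdot a,\qquad \delta(x)a=a\cdot x.
\end{equation}
On $\dd=\g\oplus\g^*$, set
\[
\cB(x+a,y+b)=\langle a,y\rangle+\langle b,x\rangle,\qquad S(x+a)=Px+Q^*a.
\]
For these data, the three notions of~\cite{BGLM} take the following form.

\begin{defi}\label{def:three}
(a) A {\bf Manin triple of Rota-Baxter Lie algebras} is a Lie bracket on $\dd$ extending those of $\g$ and $\g^*$, for which $S$ is a Rota-Baxter operator of weight $\lambda$ and $\cB$ is {\bf invariant}: $\cB([u,v],w)=\cB(u,[v,w])$ for all $u,v,w\in\dd$.

\smallskip
(b) The coadjoint representations form a {\bf matched pair of Rota-Baxter Lie algebras} if
\begin{align}
a\cdot[x,y]-[x,a\cdot y]+(x\cdot a)\cdot y+[y,a\cdot x]-(y\cdot a)\cdot x&=0,\tag{M1}\label{M1}\\
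x\cdot[a,b]-[a,x\cdot b]+(a\cdot x)\cdot b+[b,x\cdot a]-(b\cdot x)\cdot a&=0,\tag{M1$'$}\label{M1p}\\
(Px)\cdot(Q^*a)-Q^*\big((Px)\cdot a+x\cdot(Q^*a)+\lambda\,x\cdot a\big)&=0,\tag{M2}\label{M2}\\
(Q^*a)\cdot(Px)-P\big(a\cdot(Px)+(Q^*a)\cdot x+\lambda\,a\cdot x\big)&=0.\tag{M3}\label{M3}
\end{align}
The first two equations define a matched pair of Lie algebras. The last two say that each of $(\g,P)$ and $(\g^*,Q^*)$ is a representation of the other.

\smallskip
(c) The quadruple $(\g,P,\delta,Q)$ is a {\bf Rota-Baxter Lie bialgebra} if
\begin{align}
\delta([x,y])-\big(\ad(x)\ot\id+\id\ot\ad(x)\big)\delta(y)\qquad\qquad&\notag\\
{}+\big(\ad(y)\ot\id+\id\ot\ad(y)\big)\delta(x)&=0,\tag{B1}\label{B1}\\
Q[Px,y]-[Px,Qy]-Q[x,Qy]-\lambda[x,Qy]&=0,\tag{B2}\label{B2}\\
(P\ot\id-\id\ot Q)\delta(Px)+(P\ot Q)\delta(x)+\lambda(P\ot\id)\delta(x)&=0.\tag{B3}\label{B3}
\end{align}
Here \eqref{B1} is the cocycle condition, while \eqref{B2} and \eqref{B3} are the {\bf admissibility} of $Q$ and of $P^*$.
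\end{defi}

The definition of a bialgebra in~\cite{BGLM} also asks that $(\g,\delta)$ be a Lie coalgebra with
\begin{equation}\label{eq:coRB}
(Q\ot Q)\delta(x)-(Q\ot\id+\id\ot Q+\lambda)\delta(Qx)=0.
\end{equation}
This is the transpose of our standing hypothesis on $(\g^*,Q^*)$.

\subsection{The double and its block matrices}
Extend the brackets of $\g$ and $\g^*$ to an antisymmetric bracket on $\dd$ by
\begin{equation}\label{eq:mixed}
[x,a]=x\cdot a-a\cdot x.
\end{equation}
We do not assume that it satisfies the Jacobi identity. For $u,v\in\dd$, put $\pi(u)=[u,-]$ and
\[
J(u,v)=[\pi(u),\pi(v)]-\pi([u,v]),\qquad
N(u)=\pi(Su)S-S\pi(Su)-S\pi(u)(S+\lambda).
\]
Explicitly,
\begin{align*}
J(u,v)w&=[u,[v,w]]+[v,[w,u]]+[w,[u,v]],\\
N(u)v&=[Su,Sv]-S\big([Su,v]+[u,Sv]+\lambda[u,v]\big).
\end{align*}
Each of these expressions is antisymmetric in all its arguments.

\begin{lem}\label{lem:double}
Eq.~\eqref{eq:mixed} gives the unique antisymmetric extension of the two brackets for which $\cB$ is invariant. Moreover, $\cB(J(u,v)w,w')$ is antisymmetric in $u,v,w,w'\in\dd$.
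\end{lem}

\begin{proof}
Invariance means that $\cB([u,v],w)$ is unchanged by cyclic rotation. This form vanishes on triples from a single summand. Every other triple from $\g\cup\g^*$ is a rotation of some $(x,a,y)$ or $(x,a,b)$, and there the condition reads
\[
\cB([x,a],y)=\cB([a,y],x)=\langle a,[y,x]\rangle,\qquad
\cB([x,a],b)=\cB([b,x],a)=\langle[a,b],x\rangle.
\]
For an antisymmetric bracket, these equations say exactly that the components of $[x,a]$ are $x\cdot a$ and $-a\cdot x$.

By invariance, every $\pi(u)$ is skew-adjoint for $\cB$, and hence so is $J(u,v)$. Thus $\cB(J(u,v)w,w')$ is antisymmetric in $w,w'$ as well as in $u,v,w$.
\end{proof}

\begin{lem}\label{lem:blocks}
With respect to $\dd=\g\oplus\g^*$, we have
\begin{equation}\label{eq:JN}
J(x,y)=\begin{pmatrix}0&C_1(x,y)\\0&0\end{pmatrix},\qquad
N(x)=\begin{pmatrix}0&C_3(x)\\0&C_2(x)\end{pmatrix},
\end{equation}
where, for $i=1,2,3$, each of $(\mathrm Mi)$ and $(\mathrm Bi)$ is equivalent to $C_i=0$.
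\end{lem}

\begin{proof}
By Eqs.~\eqref{eq:dots} and~\eqref{eq:mixed}, the operators $\pi(x)$ and $S$ are the matrices~\eqref{eq:matrices}. We multiply them. The diagonal blocks of $J(x,y)$ vanish because $\ad$ and $\ad^*$ are representations of $\g$, and the upper left block of $N(x)$ vanishes because $P$ is a Rota-Baxter operator. The remaining blocks are
\begin{align*}
C_1(x,y)&=\delta([x,y])-\ad(x)\delta(y)+\delta(y)\ad^*(x)+\ad(y)\delta(x)-\delta(x)\ad^*(y),\\
C_2(x)&=\ad^*(Px)Q^*-Q^*\ad^*(Px)-Q^*\ad^*(x)(Q^*+\lambda),\\
C_3(x)&=-\delta(Px)Q^*+P\delta(Px)+P\delta(x)(Q^*+\lambda).
\end{align*}
By Eq.~\eqref{eq:dots}, the left sides of \eqref{M1}, \eqref{M2} and \eqref{M3} are, term by term,
\[
C_1(x,y)a,\qquad C_2(x)a,\qquad -C_3(x)a.
\]
By Eq.~\eqref{eq:dict} and $\ad^*(x)=-\ad(x)^*$, those of \eqref{B1}, \eqref{B2} and \eqref{B3} are
\[
C_1(x,y),\qquad -C_2(x)^*y,\qquad C_3(x).\qedhere
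\]
\end{proof}

We now obtain the main theorem. The equivalence of its first three items is the theorem of~\cite{BGLM}.

\begin{thm}\label{thm:main}
For Rota-Baxter Lie algebras $(\g,P)$ and $(\g^*,Q^*)$ of weight $\lambda$, with $\delta$ dual to the bracket of $\g^*$, the following are equivalent.
\begin{enumerate}
\item $(\g,P)$ and $(\g^*,Q^*)$ extend to a Manin triple of Rota-Baxter Lie algebras on $\g\oplus\g^*$.
\item With the coadjoint representations, they form a matched pair of Rota-Baxter Lie algebras.
\item $(\g,P,\delta,Q)$ is a Rota-Baxter Lie bialgebra.
\item The matrices~\eqref{eq:matrices} define a representation of $(\g,P)$ on $\g\oplus\g^*$.
\end{enumerate}
\end{thm}

\begin{proof}
We claim that
\begin{equation}\label{eq:split}
J=0\iff C_1=0,\qquad\qquad N=0\iff C_2=C_3=0.
\end{equation}
The forward implications follow from Eq.~\eqref{eq:JN}. Suppose that $C_1=0$. By antisymmetry, $\cB(J(u,v)w,w')$ vanishes whenever two of its arguments lie in $\g$. It also vanishes whenever three lie in the Lie algebra $\g^*$. Any four elements of $\g\cup\g^*$ fall under one of these cases, so $J=0$. Suppose next that $C_2=C_3=0$. Then $N(u)v$ vanishes when either argument lies in $\g$. It also vanishes when both lie in the Rota-Baxter Lie algebra $(\g^*,Q^*)$. So $N=0$, proving the claim.

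By Lemma~\ref{lem:double}, Item (a) says that $J=N=0$. Item (d) says that $J(x,y)=N(x)=0$ for all $x,y$. Hence by Eq.~\eqref{eq:split} and Lemma~\ref{lem:blocks}, each of (a), (c), (d) and the system \eqref{M1}, \eqref{M2}, \eqref{M3} is equivalent to $C_1=C_2=C_3=0$. Finally, (a) is unchanged when $(\g,P)$ and $(\g^*,Q^*)$ are interchanged. Since it implies \eqref{M1}, it also implies \eqref{M1p}. Therefore (b) is equivalent to the other items.
\end{proof}

\begin{rmk}
Taking $P=Q=0$ gives the classical theorem on Lie bialgebras. In general, Item (d) exhibits the double as an extension of the representation $(\g^*,\ad^*,Q^*)$ by $(\g,\ad,P)$. The assumption on the characteristic was not used.
\end{rmk}

\section{The induced special L-dendriform bialgebras}\label{sec:dend}

In this section $\lambda=0$. We express the axioms of a special L-dendriform algebra on $\dd$ through $J$. Their components give the algebra, coalgebra and compatibility axioms of a special L-dendriform bialgebra on $\g$.

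\subsection{Special L-dendriform algebras and bialgebras}
Given bilinear operations $\tr$ and $\tl$ on a vector space, with $\tl$ antisymmetric, write $u\circ v=u\tr v+u\tl v$ and $\{u,v\}=u\circ v-v\circ u$, and put
\begin{align*}
K(u,v,w)&=u\circ(v\circ w)-v\circ(u\circ w)-\{u,v\}\circ w,\\
D(u,v,w)&=(u\circ v)\tl w+v\tl(u\circ w)-u\tr(v\tl w).
\end{align*}
The product $\circ$ is {\bf pre-Lie} if $K=0$. The operations form a {\bf special L-dendriform algebra}~\cite{BHC} if $D=0$ and
\[
u\tr(v\tr w)-v\tr(u\tr w)-\{u,v\}\tr w=0.
\]
Since $u\tr(v\tr w)=u\circ(v\circ w)-u\tl(v\circ w)-u\tr(v\tl w)$, the left side above equals $K(u,v,w)+D(u,v,w)-D(v,u,w)$. So the axioms are equivalent to $K=D=0$.

Below, $\cL$ and $\cR$ denote left and right multiplication operators on $\g$.

\begin{defi}\cite{BHC,BGLM}
Let $\g$ and $\g^*$ be special L-dendriform algebras, and let $\Delta,\nabla,\Diamond:\g\to\g\ot\g$ be dual to the operations $\tr,\tl,\circ$ of $\g^*$. Then $(\g,\tr,\tl,\Delta,\nabla)$ is a {\bf special L-dendriform bialgebra} if the following tensors vanish for all $x,y$:
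\begin{align*}
\Theta_1&=\Diamond(x\circ y)-(\id\ot\cR_\circ(y))\Delta(x)+(\cL_\tl(y)\ot\id)\nabla(x)\\
&\qquad-\big(\cL_\tr(x)\ot\id+\id\ot\cL_\circ(x)\big)\Diamond(y),\\
\Theta_2&=(\tau-\id)\big((\id\ot\cL_\tl(x))\Diamond(y)-(\id\ot\cL_\tl(y))\Diamond(x)-\Diamond(x\tl y)\big),\\
\Theta_3&=\nabla(\{x,y\})+\big(\cL_\circ(y)\ot\id+\id\ot\cL_\circ(y)\big)\nabla(x)\\
&\qquad-\big(\cL_\circ(x)\ot\id+\id\ot\cL_\circ(x)\big)\nabla(y).
\end{align*}
\end{defi}

\subsection{The induced operations on the double}
The adjoint of $S$ for $\cB$ is $\widehat S(x+a)=Qx+P^*a$. Define operations on $\dd$ by
\begin{equation}\label{eq:ops}
u\circ v=[Su,v],\qquad u\tl v=-\widehat S[u,v],\qquad u\tr v=u\circ v-u\tl v.
\end{equation}
They restrict to the operations considered in~\cite{BGLM}, namely
\[
x\circ y=[Px,y],\quad x\tl y=-Q[x,y],\quad a\circ b=[Q^*a,b],\quad a\tl b=-P^*[a,b].
\]
As maps $\g^*\to\g$, we therefore have $\Diamond(x)=Q\delta(x)$, $\nabla(x)=-\delta(Px)$ and $\Delta(x)=\Diamond(x)-\nabla(x)$.

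\begin{lem}\label{lem:KD}
If \eqref{B2} and \eqref{B3} hold, then
\[
K(u,v,w)=J(Su,Sv)w,\qquad D(u,v,w)=\widehat SJ(Su,v)w,\qquad\forall u,v,w\in\dd.
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:blocks} and Eq.~\eqref{eq:split}, we have $N=0$. That is, $S\{u,v\}=[Su,Sv]$, which gives the first formula. The adjoint of the equation $N(u)=0$ is
\[
\pi(Su)\widehat S+\widehat S\pi(u)\widehat S=\widehat S\pi(Su).
\]
Applying it to $[v,w]$ gives $-u\tr(v\tl w)=\widehat S[Su,[v,w]]$. The other two terms of $D(u,v,w)$ are $-\widehat S[[Su,v],w]$ and $-\widehat S[v,[Su,w]]$, so the second formula follows.
\end{proof}

\begin{thm}\label{thm:dend}
Let $(\g,P)$ and $(\g^*,Q^*)$ be Rota-Baxter Lie algebras of weight zero satisfying \eqref{B2} and \eqref{B3}. Then Eq.~\eqref{eq:ops} makes $\g$ and $\g^*$ special L-dendriform algebras, and
\begin{equation}\label{eq:theta}
\Theta_1=(Q\ot\id)C_1(Px,y),\quad \Theta_2=-(Q\ot Q)C_1(x,y),\quad \Theta_3=-C_1(Px,Py).
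\end{equation}
Thus $(\g,\tr,\tl,\Delta,\nabla)$ is a special L-dendriform bialgebra exactly when the three right sides vanish for all $x,y$. This is the case for every Rota-Baxter Lie bialgebra of weight zero.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:KD} and the Jacobi identities of $\g$ and $\g^*$, both $K$ and $D$ vanish on each summand. This is the first assertion.

The second columns of the matrices $\pi(Px)$, $-\widehat S\pi(x)$ and $-\pi(x)S$ give
\begin{equation}\label{eq:columns}
\begin{aligned}
x\circ a&=\nabla(x)a-\cL_\circ(x)^*a,\\
x\tl a&=\Diamond(x)a-\cR_\circ(x)^*a,\\
a\circ x&=-\Diamond(x)^*a-\cL_\tl(x)^*a,
\end{aligned}
\end{equation}
where in each line the first term lies in $\g$ and the second in $\g^*$. Denote the component in $\g$ by a subscript. Then $(x\tr a)_\g=-\Delta(x)a$ and $(a\tr x)_\g=(\Diamond(x)-\Diamond(x)^*)a$. Substituting into the definitions of $D$ and $K$ and using Eq.~\eqref{eq:dict}, we find
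\begin{align*}
D(x,y,a)_\g&=\big(\Diamond(x\circ y)+\cL_\tl(y)\nabla(x)-\Diamond(y)\cL_\circ(x)^*\\
&\qquad-\cL_\tr(x)\Diamond(y)-\Delta(x)\cR_\circ(y)^*\big)a=\Theta_1a,\\
D(a,x,y)_\g&=\big(\cL_\tl(y)\Diamond(x)^*+\Diamond(y)\cL_\tl(x)^*-\cL_\tl(x)\Diamond(y)^*\\
&\qquad-\Diamond(x)\cL_\tl(y)^*-\Diamond(x\tl y)+\Diamond(x\tl y)^*\big)a=-\Theta_2a,\\
K(x,y,a)_\g&=\big(\cL_\circ(x)\nabla(y)-\nabla(x)\cL_\circ(y)^*-\cL_\circ(y)\nabla(x)\\
&\qquad+\nabla(y)\cL_\circ(x)^*-\nabla(\{x,y\})\big)a=-\Theta_3a.
\end{align*}
By Lemma~\ref{lem:KD}, Eq.~\eqref{eq:JN} and $J(Q^*a,x)y=J(x,y)Q^*a$, the three left sides equal
\[
QC_1(Px,y)a,\qquad QC_1(x,y)Q^*a,\qquad C_1(Px,Py)a.
\]
This proves Eq.~\eqref{eq:theta}. For a Rota-Baxter Lie bialgebra, $C_1=0$.
\end{proof}

A {\bf Manin triple of pre-Lie algebras} with respect to $\cB$~\cite{BHC} is a pre-Lie product on $\dd$ with $\g$ and $\g^*$ as subalgebras, all of whose left multiplications are skew-adjoint. By~\cite{Bai}, linear maps $l,r:\g\to\End(\g^*)$ and $l',r':\g^*\to\End(\g)$ form a {\bf matched pair of pre-Lie algebras} precisely when the formulas
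\[
x\circ a=l(x)a+r'(a)x,\qquad a\circ x=l'(a)x+r(x)a
\]
extend the products of $\g$ and $\g^*$ to a pre-Lie product on $\dd$.

\begin{cor}
For a Rota-Baxter Lie bialgebra of weight zero, $(\dd,\circ)$ is a Manin triple of pre-Lie algebras. The actions $\cL_\circ^*,\cL_\tl^*$ of $\g$, together with the corresponding actions of $\g^*$, form a matched pair of pre-Lie algebras.
\end{cor}

\begin{proof}
Since $J=0$, Lemma~\ref{lem:KD} gives $K=0$ on $\dd$. Left multiplication by $u$ is the skew-adjoint operator $\pi(Su)$. Eq.~\eqref{eq:columns} shows that $l=\cL_\circ^*$ and $r=\cL_\tl^*$, and interchanging $\g$ and $\g^*$ gives $l'$ and $r'$.
\end{proof}

\section{Coboundary Rota-Baxter Lie bialgebras and the admissible CYBE}\label{sec:cob}

In the coboundary case, a change of basis makes $\pi(x)$ block diagonal. We use it to recover the criterion of~\cite{BGLM}. Here $Q^*$ is not assumed to be a Rota-Baxter operator; that assumption played no part in Lemma~\ref{lem:blocks}.

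\begin{pro}\label{pro:cob}
Let $(\g,P)$ be a Rota-Baxter Lie algebra of weight $\lambda$ and let $Q$ satisfy \eqref{B2}. Let $r\in\g\ot\g$ be such that $\delta(x)=(\ad(x)\ot\id+\id\ot\ad(x))r$ makes $\g$ a Lie bialgebra. Put
\[
s=(P\ot\id-\id\ot Q)r,\quad s'=(Q\ot\id-\id\ot P)r,\quad H_x=Q\,\ad(x)-\ad(Qx).
\]
Then $(\g,P,\delta,Q)$ is a Rota-Baxter Lie bialgebra if and only if, for all $x\in\g$,
\begin{gather}
(\id\ot H_x)s'-(H_x\ot\id)s=0,\label{eq:cob1}\\
\big(\ad(Px)\ot\id+\id\ot\ad(Px)-P\,\ad(x)\ot\id+\id\ot(Q+\lambda)\ad(x)\big)s=0.\label{eq:cob2}
\end{gather}
\end{pro}

\begin{proof}
Only \eqref{B3} and Eq.~\eqref{eq:coRB} are in question. As $\delta(x)=\ad(x)r-r\,\ad^*(x)$, the matrix $U=\left(\begin{smallmatrix}\id&r\\0&\id\end{smallmatrix}\right)$ satisfies
\[
U^{-1}\pi(x)U=\begin{pmatrix}\ad(x)&0\\0&\ad^*(x)\end{pmatrix},\qquad
U^{-1}SU=\begin{pmatrix}P&s\\0&Q^*\end{pmatrix}.
\]
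Since $C_2=0$, Eq.~\eqref{eq:JN} shows that $U^{-1}N(x)U=N(x)$. Computing its corner from the conjugated matrices gives
\[
C_3(x)=\ad(Px)s-s\,\ad^*(Px)-P\,\ad(x)s-s\,\ad^*(x)(Q^*+\lambda).
\]
This is the left side of Eq.~\eqref{eq:cob2}, which is therefore equivalent to \eqref{B3}.

For Eq.~\eqref{eq:coRB} we substitute directly. Interchanging $x$ and $y$ in \eqref{B2} gives $(Q+\lambda)\ad(Qx)=H_xP$. Hence the left side of Eq.~\eqref{eq:coRB} equals
\[
(H_x\ot Q+Q\ot H_x-H_xP\ot\id-\id\ot H_xP)r=(\id\ot H_x)s'-(H_x\ot\id)s.\qedhere
\]
\end{proof}

\begin{rmk}
In the arXiv version of~\cite{BGLM}, the two terms of Eq.~\eqref{eq:cob1} are printed with the same sign. The difference has no effect when $s=s'=0$.
\end{rmk}

The {\bf $Q$-admissible CYBE} of~\cite{BGLM} consists of the CYBE
\[
[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0
\]
and the equations $s=s'=0$. For an antisymmetric solution $r$ of the CYBE, the above map $\delta$ makes $\g$ a Lie bialgebra~\cite{CP,Dri}. Proposition~\ref{pro:cob} thus gives the following conclusion.

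\begin{cor}
If $(\g,P)$ is a Rota-Baxter Lie algebra and $Q$ satisfies \eqref{B2}, then every antisymmetric solution of the $Q$-admissible CYBE yields a Rota-Baxter Lie bialgebra $(\g,P,\delta,Q)$.
\end{cor}

\end{document}
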